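\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{exm}[theo]{Example}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\newcommand{\f}{\varphi}
\newcommand{\nor}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\bf\LARGE Global linearity in Gleason's and Dye's theorems for tripotents in JBW$^*$-triples}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

{\small Abstract. Let $E$ be a JBW$^*$-triple without Type $I_1$ direct summand. We show that every quantum logic morphism on the tripotents of $E$ that is surjective, or commutes with $u\to -u$, extends to a real linear triple homomorphism. Neither continuity nor atomicity is assumed, Type $I_2$ summands are allowed, and the condition on $E$ is necessary. The proof rests on a Gleason theorem for tripotents: every bounded orthogonally additive map on them is the sum of a real linear map and a map that depends only on the Peirce 2-subspace. If $E$ has no Type $I_2$ part either, the second summand is a quadratic form, so that every quantum logic morphism is a real polynomial of degree at most two. As a consequence, the tripotent logic determines any JBW$^*$-triple, apart from its Type $I_1$ part, up to real linear isomorphism.}\\

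key words: tripotent poset, quantum logic morphism, Gleason's theorem, Dye's theorem, JBW$^*$-triple.

\section{Introduction}

This paper asks when a map between tripotent posets that respects orthogonal sums comes from a linear map. The model is Dye's theorem \cite{Dye}: in the absence of Type $I_2$ summands, an orthoisomorphism between the projection lattices of von Neumann algebras extends to a Jordan $*$-isomorphism. Bunce and Wright \cite{BW3} derived it from Gleason's theorem and thereby covered non-bijective maps as well.

Let $U(E)$ be the set of tripotents of a JBW$^*$-triple $E$. A \emph{measure} is a map $\mu$ from $U(E)$ into a real Banach space $X$ such that $\mu(u+v)=\mu(u)+\mu(v)$ whenever $u\perp v$. It is \emph{bounded} if $\nor\mu=\sup_u\nor{\mu(u)}$ is finite, \emph{odd} if $\mu(-u)=-\mu(u)$, and \emph{even} if $\mu(-u)=\mu(u)$. A \emph{quantum logic morphism} $\f:U(E)\to U(F)$ is an $F$-valued measure that takes orthogonal tripotents to orthogonal tripotents. It preserves the order. It is an \emph{isomorphism} if it is bijective and its inverse is also a morphism.

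Hamhalter \cite{Ham} studied these morphisms for \emph{regular} triples, that is, those in which the Peirce 2-algebra of a complete tripotent never has a Type $I_2$ summand. He described every morphism by a family of Jordan $*$-homomorphisms, one for each tripotent \cite[Theorem 5.5]{Ham}. He also showed that an odd morphism extends to a \emph{local} Jordan triple morphism \cite[Theorem 6.5]{Ham}. Such a map is required to be additive only on pairs whose range tripotents have a common upper bound.

Globally linear extensions have been obtained for bijections between atomic triples. Moln\'ar \cite{Mol} treated $B(H)$ with $\dim H\ge3$, and Friedman and Peralta \cite{FP} treated all atomic JBW$^*$-triples without rank one factors. Both results assume continuity at a suitable tripotent. Jia and Ji \cite{JJ} described the order automorphisms of $U(M_n(\mathbb C))$ and singled out those that preserve orthogonality. For maps defined on the whole of an atomic triple and preserving truncations, see \cite{ELLP}.

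We settle the problem for all JBW$^*$-triples. The obstruction turns out to be Type $I_1$, not Type $I_2$. A triple is of \emph{Type $I_1$} if it has a complete abelian tripotent. By Horn's classification \cite{Horn2}, these triples are the $\ell^\infty$-sums of spaces $L^\infty(\Omega,H)$, where $H$ is a Hilbert space viewed as a Cartan factor of rank one. All their tripotents are abelian. A von Neumann algebra is of Type $I_1$ exactly when it is commutative.

\begin{theo}[Dye's theorem for tripotents]\label{main}
For a JBW$^*$-triple $E$ the following conditions are equivalent. Here $F$ runs through all JBW$^*$-triples.
\begin{enumerate}
\item $E$ has no Type $I_1$ direct summand.
\item Every odd quantum logic morphism $U(E)\to U(F)$ extends to a real linear triple homomorphism $E\to F$.
\item Every surjective quantum logic morphism $U(E)\to U(F)$ extends to a real linear triple homomorphism $E\to F$.
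\item Every quantum logic automorphism of $U(E)$ extends to a real linear map.
\item Every bounded odd measure on $U(E)$ extends to a real linear map.
\end{enumerate}
\end{theo}

Morphisms that are not odd, such as $u\to uu^*$, are covered by the second result.

\begin{theo}[Gleason's theorem for tripotents]\label{gleason}
Let $E$ be a JBW$^*$-triple without Type $I_1$ direct summand, and let $\mu:U(E)\to X$ be a bounded measure.
\begin{enumerate}
\item There are a unique bounded real linear map $T:E\to X$ and a unique measure $\nu$, whose value at $u$ depends only on the Peirce subspace $E_2(u)$, such that $\mu(u)=T(u)+\nu(u)$.
\item If $E$ is regular, there is a unique bounded symmetric real bilinear map $B:E\times E\to X$ such that $\mu(u)=T(u)+B(u,u)$.
\end{enumerate}
\end{theo}

Regularity cannot be dropped from (ii), see Example~\ref{ex}. The nonlinear maps in \cite[Example 4.9]{Ham} are consistent with these theorems. They are conjugate linear, or they are not measures, or they act on the antisymmetric $3\times3$ matrices, which form a triple of Type $I_1$.

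Section 2 contains the structure theory we need. Section 3 shows that odd measures are linear on projection lattices, including those of Type $I_2$. The two parts of Theorem~\ref{gleason} are proved in Sections 4 and 5, and Theorem~\ref{main} in Section 6. The last section treats isomorphisms between arbitrary triples.\\

We now fix the notation; see \cite{Chu,HKP,HS,Loos} for the background and \cite{Tak} for the comparison of projections. Put $L(x,y)z=\{x,y,z\}$ and $Q(x)z=\{x,z,x\}$. The operator
\[ D(x,y)=L(x,y)-L(y,x) \]
is a derivation, so $e^{tD(x,y)}$ is a triple automorphism for real $t$. The Peirce subspaces and projections of a tripotent $u$ are $E_k(u)$ and $P_k(u)$. The space $E_2(u)$ is a JBW$^*$-algebra $E(u)$ with product $\{x,u,y\}$ and involution $Q(u)$. Its self-adjoint part is denoted by $H(u)$, and its projection lattice is the interval $[0,u]$. The tripotent $u$ is \emph{abelian} if $E(u)$ is associative.

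We write $u\sim_2v$ if $E_2(u)=E_2(v)$, that is, if $v$ is unitary in $E(u)$. The two Peirce decompositions then coincide. The \emph{symmetries} of $E(u)$ are the tripotents $p-q$ with $p\perp q$ and $p+q=u$. Thus $s$ is a symmetry of $E(u)$ if and only if $u$ is a symmetry of $E(s)$. If $u\perp v$ and $x\in E_1(u)\cap E_1(v)$, then
\begin{equation}\label{Qpm} Q(u\pm v)x=\pm2\{u,x,v\}. \end{equation}

Every tripotent lies below a complete one. Every $x$ is positive in $E(r(x))$, where $r(x)$ is its range tripotent. Hence the real linear combinations of mutually orthogonal tripotents are norm dense. If $\nor x\le1$, then $x$ is the midpoint of the two tripotents
\begin{equation}\label{xpm} x_\pm=x\pm i\,(r(x)-x^2)^{1/2}, \end{equation}
computed in $E(r(x))$.

\section{Doubled tripotents}

\begin{df}
A tripotent $e\in E$ is \emph{doubled} (in $E$) if there are a tripotent $e'\perp e$ and a symmetry $s$ of $E(e+e')$ with $Q(s)e=e'$.
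\end{df}

In this situation $s\in E_1(e)\cap E_1(e')$, and $Q(s)=-Q(is)$ is a conjugate linear triple isomorphism of $E_2(e)$ onto $E_2(e')$. Automorphisms, in particular multiplications by complex units, preserve doubled tripotents. If $E$ is a subtriple of a von Neumann algebra, then $e'=se^*s$, so the initial and final projections of $e$ and $e'$ are all equivalent there.

The first lemma is a variant of the usual halving argument.

\begin{lem}\label{halving}
If $E$ has no Type $I_1$ summand, then every tripotent $u$ is an orthogonal sum of three doubled tripotents (some of which may be zero).
\end{lem}

\begin{proof}
Take a complete $w\ge u$ and put $M=H(w)$. By \cite[Theorem 4.2]{Horn1}, every central projection of $M$ is a complete tripotent of a direct summand of $E$. So $M$ has no nonzero central abelian projection.

For orthogonal projections $p,q\in M$ put $M_{pq}=\{p,M,q\}$. If $0\ne x\in M_{pq}$, then the partial symmetry $\operatorname{sign}(x)$ exchanges a nonzero subprojection of $p$ with a subprojection of $q$. Partial symmetries with orthogonal supports can be summed. By Zorn's lemma, $u=u_1+u_2+u_3$, where $u_1$ and $u_2$ are exchanged by a partial symmetry and $M_{pq}=0$ for all orthogonal $p,q\le u_3$. Thus $u_1,u_2$ are doubled and $u_3$ is abelian.

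In the same way we write $u_3=a+a_1$ and $w-u_3=b+b_1$, where $M_{ab}=0$ and $a_1,b_1$ are exchanged by a symmetry $t$ with $Q(t)a=a$. We have $M_{aa_1}=0$, and applying $Q(t)$ gives $M_{ab_1}=0$. So $a$ is central and abelian. Hence $a=0$ and $u_3$ is doubled.
\end{proof}

A JBW$^*$-algebra is called \emph{finite} if all its complete tripotents are unitary. For $W=\bigoplus_jA_j\overline\otimes B(H_j)$, with $A_j$ commutative von Neumann algebras, let $W_a=\{x\in W:x^t=-x\}$. The following form of the Horn--Neher classification \cite{Horn2,HN} is contained in \cite[Theorem 7.1]{HKP}.

\begin{theo}\label{structure}
Every JBW$^*$-triple is triple isomorphic to a finite direct sum of triples of the following kinds.
\begin{enumerate}[\rm(K1)]
\item A finite JBW$^*$-algebra.
\item A properly infinite von Neumann algebra $W$, or $W_a$ with all $H_j$ of infinite dimension.
\item $pV$, where $p$ is a properly infinite projection in a von Neumann algebra $V$.
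\item $pV$, where $p$ is a finite projection.
\item $W_a$ with all $H_j$ of finite odd dimension $2n_j+1\ge3$.
\item $\bigoplus_jL^\infty(\Omega_j,C)$, where $C$ is the Cartan factor of type 5.
\end{enumerate}
For a JBW$^*$-algebra only {\rm(K1)} and {\rm(K2)} are needed. In {\rm(K4)--(K6)} all the algebras $E(w)$ are finite.
\end{theo}

\begin{lem}\label{unitary}
In a JBW$^*$-algebra, every doubled tripotent lies below a unitary, and every tripotent is a finite orthogonal sum of tripotents lying below unitaries.
\end{lem}

\begin{proof}
In (K1) every tripotent lies below a unitary. The triples (K2) have no Type $I_1$ summand, so by Lemma~\ref{halving} it remains to consider a doubled tripotent $e$ in one of them. In the properly infinite algebra $W$ we have $ee^*\precsim1-ee^*$ and $e^*e\precsim1-e^*e$. Hence $1-ee^*\sim1\sim1-e^*e$. This settles the case of $W$. For $W_a$, choose an isometry $v\in W$ with $vv^*=1-ee^*$ and a unitary $w_0\in W_a$. Since $(ee^*)^t=e^*e$, the element $e+vw_0v^t$ is a unitary in $W_a$ lying above $e$.
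\end{proof}

Call a subset of $E$ \emph{Peirce bounded} if it is contained in $E_2(w)$ for some tripotent $w$.

\begin{lem}\label{common}
Suppose that $E$ has no Type $I_1$ summand.
\begin{enumerate}
\item For doubled tripotents $e,f$ there are tripotents $w\ge e$ and $w'\ge f$ with $w\sim_2w'$.
\item There are bounded linear operators $\pi_1,\dots,\pi_k$ on $E$, with sum the identity, such that the sets $\{\pi_ix,\pi_iy\}$, for $x,y\in E$, and the sets $\{\pi_1e,\dots,\pi_ke\}$, for doubled $e$, are Peirce bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements pass to finite direct sums, so we go through Theorem~\ref{structure}. In (K1) and (K2), use Lemma~\ref{unitary} and $k=1$.

(K3) Given finitely many elements of $pV$, let $q$ be the supremum of $p$ and their right supports. Then $q\sim p$, so $pVq$ is a Peirce 2-subspace containing these elements. This gives (ii) with $k=1$. If we take the elements $e,e',f,f'$, then $e$ and $f$ are doubled in $pVq$, and Lemma~\ref{unitary} gives (i).

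In the remaining cases all $E(w)$ are finite. So (i) follows once $\{e,f\}$ is shown to be Peirce bounded.

(K4) A projection $q\precsim p$ lies below a projection equivalent to $p$, because $p\vee q$ is finite. So a set is Peirce bounded if the supremum of its right supports is $\precsim p$. Call $q$ small if $q\precsim a\precsim p-a$ for some projection $a\le p$. If $q_1,q_2$ are small, then $q_1\vee q_2\precsim p$, as one sees from the centre-valued trace on the corner given by $p\vee q_1\vee q_2$. Doubled tripotents have small right supports, which proves (i). For (ii), write $p=p_1+p_2+p_3$ by Lemma~\ref{halving} and put $\pi_ix=p_ix$. The elements $p_ix$ have small right supports, and the right support of each $p_ie$ lies below $e^*e\precsim p$.

(K5) Here $n_j\ge2$, since $n_j=1$ gives Type $I_1$. Regard the elements of $W$ as measurable matrix functions. Let $z$ be the projection onto the first $2n_j$ coordinates in each summand, and let $w_0\in W_a$ be a tripotent with $w_0w_0^*=z$. Suppose that the pointwise ranks of $x,y\in W_a$ add up to at most $2n_j$. Then their left supports lie below $vzv^*$ for a unitary $v\in W$, so $x,y\in E_2(vw_0v^t)$. Doubled tripotents have rank at most $n_j$, which proves (i). Put $\pi_1x=zxz$ and $\pi_2x=x-zxz$. The range of $\pi_1$ is $E_2(w_0)$, and $\pi_2x$ has rank at most $2$. For doubled $e$, both $e$ and $\pi_1e$ have rank at most $n_j$. This proves (ii).

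(K6) We first check that two minimal tripotents $g,h\in C$ form a Peirce bounded set; compare also \cite{FPP}. Suppose that $a=P_0(g)h\ne0$. Then $Q(g+h)a=Q(h)a$ is a multiple of $h$. It is nonzero, because its component in $C_0(g)$ is $\{a,a,a\}$. Hence $h$, and with it $g$, belongs to $C_2(r(g+h))$. The minimal tripotents form a connected real analytic manifold, on which $h\to P_0(g)h$ is analytic and not identically zero. So the case just treated is dense, and the compactness of $U(C)$ gives the general case.

Say that $x\in C$ has rank at most one if $Q(x)C\subset\mathbb Cx$, that is, if $x$ is a multiple of a minimal tripotent. By measurable selection in $U(C)$, two functions with values of rank at most one form a Peirce bounded set. As $C$ has rank two, doubled tripotents are such functions, and (i) follows. Now $C$ consists of the $1\times2$ matrices over the complex octonions, and $C=C_2(u_1)\oplus C_2(u_2)$ with $u_1=(1,0)$ and $u_2=(0,1)$. Let $\pi_i$ act pointwise as $P_2(u_i)=Q(u_i)^2$. Its range is a Peirce 2-subspace. It preserves rank at most one, since $Q(Q(u)x)=Q(u)Q(x)Q(u)$. This proves (ii).
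\end{proof}

The last lemma of this section is a Jordan form of the cosine--sine decomposition.

\begin{lem}\label{CS}
Let $e\perp f$ be tripotents and $w=e+f$. Let $v\sim_2w$ with $\delta=\nor{v-w}<1/4$. Then there are tripotents $a\sim_2e$ and $b\sim_2f$ with $\nor{a-e},\nor{b-f}\le5\delta$ such that $v$ is a symmetry of $E(a-b)$.
\end{lem}

\begin{proof}
In $E(w)$ put $s=e-f$ and $x=s\circ v=P_2(e)v-P_2(f)v$. Then $\nor x\le1$ and $\nor{x-s}\le\delta$. We have $x^*=s\circ v^{-1}$, so the Jordan algebra identity $U_v(s\circ v^{-1})=s\circ v$ says that $Q(v)x=x$. Thus $x\in H(v)$. Since $\{s,w,s\}=w$, its square in $E(v)$ satisfies $\nor{\{x,v,x\}-v}\le4\delta<1$. Hence $m=\operatorname{sign}(x)$, computed in $E(v)$, is a symmetry with $\nor{m-x}\le4\delta$. It is a norm limit of odd polynomials in $x$, so it lies in the subtriple $E_2(e)\oplus E_2(f)$. Write $m=a-b$ accordingly. Since $m\sim_2w$ and $\nor{m-s}\le5\delta$, the tripotents $a$ and $b$ are as required.
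\end{proof}

\section{Measures on projection lattices}

We say that a measure $\mu$ is \emph{linear on intervals} if, for each tripotent $w$, its restriction to $[0,w]$ extends to a bounded real linear map on $H(w)$. The extension is unique and has norm at most $2\nor\mu$. We use the following theorem of Escolano, Peralta and Villena \cite{EPV}. For positive measures it is due to Bunce and Wright \cite{BW1,BW2}.

\begin{theo}\label{EPV}
Let $N$ be a JBW$^*$-algebra without Type $I_2$ summand. Every bounded finitely additive map from the projections of $N$ into a Banach space extends to a bounded linear operator on $N$.
\end{theo}

For the statements on linear extensions of morphisms, Theorem~\ref{EPV} can be replaced by \cite[Theorem 3.2]{Ham}, applied to $\f$ and to $u\to\f(-u)$ on intervals.

For odd measures on tripotents, Type $I_2$ is no exception. That the tripotents of a spin factor are more rigid than its projections was observed, for bijections, in \cite{FP}.

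\begin{lem}\label{midpoint}
Let $\mu$ be an odd measure and $u\sim_2v$. Then $\mu(u)+\mu(v)$ depends only on $u+v$.
\end{lem}

\begin{proof}
Put $x=(u+v)/2$. The unitary $v$ generates a commutative von Neumann algebra in $E(u)$, which contains the tripotents $x_\pm$ of \eqref{xpm}. Two complex units are determined, up to their order, by their sum if it is nonzero. So the unit of this algebra splits into three projections. On the first, $v=-u$ and $x_\pm=0$. On the second, $(u,v)=(x_+,x_-)$. On the third, $(u,v)=(x_-,x_+)$. Therefore $\mu(u)+\mu(v)=\mu(x_+)+\mu(x_-)$.
\end{proof}

\begin{pr}\label{intervals}
A bounded odd measure on the tripotents of any JBW$^*$-triple is linear on intervals.
\end{pr}

\begin{proof}
By Theorem~\ref{EPV} we may assume that $E(w)$ is of Type $I_2$, and we write $1$ for $w$. By \cite{Stacey}, $H(w)$ is a direct sum of algebras $L^\infty(\Omega_j,\mathbb R1\oplus H_j)$, where $\mathbb R1\oplus H_j$ is a spin factor and $H_j$ is a real Hilbert space of dimension at least two. So $H(w)=Z\oplus\mathcal H$, where $Z$ is the centre and $\mathcal H$ consists of the functions with values in the spaces $H_j$. Equip $\mathcal K=iZ\oplus\mathcal H$ with the $Z$-valued inner product
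\[ \ip{ic+h}{id+k}=cd+h\circ k. \]
Its unit vectors, the elements with $\ip xx=1$, are unitaries of $E(w)$. The fibres of $\mathcal K$ have dimension at least three. By the pointwise Gram--Schmidt process, for $x,y\in\mathcal K$ there are orthonormal $n_1,n_2,n_3$ with $x\in Z_+n_1$ and $y\in Zn_1+Zn_2$.

Every $x$ with $\ip xx\le1$ is the midpoint of the unit vectors $x\pm p$, where $p=(1-\ip xx)^{1/2}n_3$. By Lemma~\ref{midpoint}, the formula
\[ K\bigl(\tfrac12(u+v)\bigr)=\tfrac12\bigl(\mu(u)+\mu(v)\bigr)\qquad(u,v\text{ unit vectors}) \]
defines a bounded odd map on the unit ball of $\mathcal K$. If $\ip xx=\ip yy\le1$, the same $p$ serves for both $x$ and $y$. Pairing $x+p$ with $y-p$, and $x-p$ with $y+p$, we obtain
\[ K(x)+K(y)=2K\bigl(\tfrac12(x+y)\bigr). \]
Let $\ip ab=0$ and $\ip aa+\ip bb\le1$. Then $K(a+b)+K(a-b)=2K(a)$ and $K(a+b)+K(b-a)=2K(b)$. Adding these identities gives
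\begin{equation}\label{oa} K(a+b)=K(a)+K(b). \end{equation}

We now follow the argument of Gudder and Strawther \cite{GS}. Let $n,n'$ be orthonormal, let $\alpha,\beta\in Z_+$ with $\alpha+\beta\le1$, and put $z=(\alpha\beta)^{1/2}n'$. The vectors $\alpha n+z$ and $\beta n-z$ are orthogonal, so \eqref{oa} and oddness give
\[ K((\alpha+\beta)n)=K(\alpha n+z)+K(\beta n-z)=K(\alpha n)+K(\beta n). \]
As $K$ is bounded, it follows that $K(tx)=tK(x)$ for $t\in[-1,1]$. Extend $K$ homogeneously to $\mathcal K$. Then \eqref{oa} holds for all orthogonal pairs. In particular $K(\alpha n)=K(\alpha^+n)-K(\alpha^-n)$ for $\alpha\in Z$, so $K$ is additive on $Zn$. Writing $x=\alpha n_1$ and $y=\beta n_1+\gamma n_2$, we get $K(x+y)=K(x)+K(y)$. Thus $K$ is real linear.

Let $\rho_0$ be the bounded linear extension to $Z$ of the restriction of $\mu$ to the central projections. Every projection of $H(w)$ has the form $z_0+\frac12(z+zh)$, where $z_0\perp z$ are central projections and $h\in\mathcal H$ is a unit vector. We have $2\mu(zh)=\mu(h)+\mu((2z-1)h)=2K(zh)$. Oddness also gives $2\mu(\frac12(z+zh))=\mu(z)+\mu(zh)$. Hence $c+h\to\rho_0(c)+K(h)$ is the required extension.
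\end{proof}

\section{The linear part of a measure}

In this section $E$ has no Type $I_1$ summand and $\mu$ is a bounded measure. Its odd and even parts
\[ \mu_0(u)=\tfrac12(\mu(u)-\mu(-u)),\qquad \nu(u)=\tfrac12(\mu(u)+\mu(-u)) \]
are bounded measures. Let $\rho_w$ be the linear extension of $\mu_0|_{[0,w]}$ given by Proposition~\ref{intervals}. It agrees with $\mu_0$ on all tripotents in $H(w)$, because these are differences of orthogonal projections. Moreover,
\begin{equation}\label{symm} \mu(s)=\rho_w(s)+\nu(w)\qquad\text{for every symmetry $s$ of $E(w)$.} \end{equation}

\begin{lem}\label{doubled}
Let $e$ be doubled. On the tripotents of $E_2(e)$, the measure $\mu_0$ agrees with a bounded real linear map. Moreover, $\nu(v)=\nu(e)$ whenever $v\sim_2e$.
\end{lem}

\begin{proof}
If $v\in E_2(e)$ is a tripotent, then $Q(s)v$ is a tripotent orthogonal to $v$. We have $v+Q(s)v\in H(s)$ and $v-Q(s)v\in H(is)$. Hence
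\[ 2\mu_0(v)=\rho_s(v+Q(s)v)+\rho_{is}(v-Q(s)v), \]
and the right-hand side is real linear in $v$.

Let $v\sim_2e$. In $E(e)$ write $v=v_1$, where $v_t=\exp(ith)$ and $h\in H(e)$. The automorphism $g_t=\exp(\frac t2D(ih,e))$ fixes $E_0(e)$ pointwise and sends $v_\tau$ to $v_{t+\tau}$. The tripotent $v_\tau+Q(s)v_\tau$ is a symmetry of $E(s)$, and the even measure $\nu\circ g_t$ is constant on these symmetries. Therefore
\[ \nu(v_{t+\tau})+\nu(Q(s)v_\tau)=\nu(g_ts). \]
Comparing $\tau=1$ with $\tau=0$, we see that $\nu(v_{t+1})-\nu(v_t)$ does not depend on $t$. Since $\nu$ is bounded, this difference is zero.
\end{proof}

\begin{pr}\label{local}
For every tripotent $w$ there is a bounded real linear map $T_w$ on $E_2(w)$ that agrees with $\mu_0$ on all tripotents of $E_2(w)$. Moreover, $\nu(v)=\nu(w)$ whenever $v\sim_2w$.
\end{pr}

\begin{proof}
Call $w$ tame if the restriction of $\mu$ to $\{v:v\sim_2w\}$ is norm continuous at $w$. Doubled tripotents are tame by Lemma~\ref{doubled}. Let $w=e+f$ with $e\perp f$ tame, and let $v_n\sim_2w$ converge to $w$. For large $n$, Lemma~\ref{CS} gives $a_n\sim_2e$ and $b_n\sim_2f$, with $a_n\to e$ and $b_n\to f$, such that $v_n$ is a symmetry of $E(a_n-b_n)$. So is $a_n+b_n$, and \eqref{symm} yields
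\[ \nor{\mu(v_n)-\mu(a_n)-\mu(b_n)}\le2\nor\mu\,\nor{v_n-a_n-b_n}\to0. \]
Thus $w$ is tame. By Lemma~\ref{halving} all tripotents are tame, so $\mu$ is continuous on each class of $\sim_2$. The same applies to $\mu_0$ and $\nu$.

By Lemmas~\ref{halving} and \ref{doubled}, for every tripotent $u$ and every complex unit $\lambda=\alpha+i\beta$ we have
\[ \mu_0(\lambda u)=\alpha\mu_0(u)+\beta\mu_0(iu),\qquad\nu(\lambda u)=\nu(u). \]
Put $T_w(x+iy)=\rho_w(x)+\rho_{iw}(iy)$ for $x,y\in H(w)$. The last formulas show that $\mu_0(v)=T_w(v)$ and $\nu(v)=\nu(w)$ for the unitaries $v$ of $E(w)$ with finite spectrum. By continuity, the same holds for all unitaries of $E(w)$. If $u$ lies below such a unitary $v$, then $2u-v$ is also unitary and
\[ 2\mu_0(u)=\mu_0(v)+\mu_0(2u-v)=2T_w(u). \]
Lemma~\ref{unitary} extends this equality to all tripotents of $E_2(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gleason}(i)]
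The maps $T_w$ and $T_{w'}$ agree on $E_2(w)\cap E_2(w')$, because this JBW$^*$-subtriple is the closed real span of its tripotents. So they define a real homogeneous map $G:E\to X$ that is additive on every Peirce bounded set. Take the operators of Lemma~\ref{common}(ii) and put
\[ T(x)=\sum_{i=1}^kG(\pi_ix). \]
Each summand is real linear. If $e$ is doubled, then $T(e)=G(e)=\mu_0(e)$. By Lemma~\ref{halving}, $T=\mu_0$ on $U(E)$, and \eqref{xpm} gives $\nor T\le\nor\mu$. The statement about $\nu$ is contained in Proposition~\ref{local}. Finally, a measure that depends only on $E_2(u)$ is even, so the decomposition is unique.
\end{proof}

\section{The quadratic part of a measure}

We continue to assume that $E$ has no Type $I_1$ summand. Let $\mathcal M$ be the Banach space of bounded even $X$-valued measures that are linear on intervals. It is invariant under the automorphisms of $E$. For $\nu\in\mathcal M$ we denote the extension of $\nu|_{[0,w]}$ to $H(w)$ by $\nu_w$. The letter $C$ now stands for absolute constants.

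\begin{lem}\label{lip}
If $\nu\in\mathcal M$ and $g,g'$ are automorphisms of $E$, then
\[ \nor{\nu\circ g-\nu\circ g'}\le C\nor\nu\,\nor{g-g'}. \]
\end{lem}

\begin{proof}
By Lemma~\ref{halving} it suffices to prove $\nor{\nu(e)-\nu(v)}\le C\nor\nu\delta$ for doubled $e,v$ with $\delta=\nor{e-v}$. We may assume that $\delta$ is smaller than a suitable absolute constant. By Lemma~\ref{common}(i) there is $w\ge e$ with $v\in E_2(w)$. Put $f=w-e$.

The Peirce projections are polynomials in the tripotent. Hence $y=P_0(v)f$ satisfies $\nor{y-f}\le C\delta$, and so $\nor{\{y,y,y\}-y}\le C\delta$. The spectral projection $v'$ of $y$ in $E(r(y))$ for the interval $(\frac12,1]$ is a tripotent in $E_2(w)\cap E_0(v)$ with $\nor{v'-f}\le C\delta$. Thus $w'=v+v'$ is a tripotent with $\nor{w'-w}\le C\delta$. On $E_2(w)$ the idempotent $P_2(w')$ is close to the identity, hence equal to it. So $w'\sim_2w$.

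Lemma~\ref{CS} gives $a\sim_2e$ and $b\sim_2f$, within $C\delta$ of $e$ and $f$, such that $w'$ is a symmetry of $E(m)$, where $m=a-b$. Then $p=(m+w')/2$ is a tripotent lying below both $m$ and $w'$, and $\nor{p-e}\le C\delta$. By Proposition~\ref{local}, $\nu(e)=\nu(a)$. Consequently
\[ \nu(e)-\nu(v)=\nu_m(a-p)+\nu_{w'}(p-v), \]
and the estimate follows.
\end{proof}

\begin{theo}\label{quadratic}
Let $E$ have no Type $I_1$ summand, and let $\nu$ be a bounded even measure. Then $\nu(u)=B(u,u)$ for some bounded symmetric real bilinear map $B$ if and only if $\nu$ is linear on intervals. The map $B$ is unique.
\end{theo}

\begin{proof}
If $B$ exists, additivity gives $B(u,v)=0$ for $u\perp v$. Hence $\nu(p)=B(p,w)$ on $[0,w]$. Also, $\nu$ determines $B(x,x)$ on the real combinations of orthogonal tripotents, which proves uniqueness.

Conversely, let $\nu\in\mathcal M$. Let $D$ be a bounded derivation of $E$. By Lemma~\ref{lip}, composition with $e^{tD}$ is a norm continuous one-parameter group of operators on $\mathcal M$, so it has a bounded generator. Thus
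\[ \partial_D\nu=\frac d{dt}\Big|_{t=0}\nu\circ e^{tD} \]
exists in $\mathcal M$, and $\nor{\partial_D\nu}\le C\nor\nu\nor D$. Since $e^{t(D+D')}-e^{tD}e^{tD'}=O(t^2)$, the same lemma shows that $\partial_D\nu$ is real linear in $D$. If $Du=0$, then $\partial_D\nu(u)=0$. So $d_u(Du)=\partial_D\nu(u)$ is a well defined real linear function of the vector $Du$.

For $u\in U(E)$ and $x\in E$ put
\[ \beta(u,x)=\nu_u\bigl(\tfrac12(P_2(u)x+Q(u)x)\bigr)+\partial_{D(x,u)}\nu(u). \]
This is real linear in $x$, with $\nor{\beta(u,x)}\le C\nor\nu\nor x$ and $\beta(u,u)=\nu(u)$. It is odd in $u$, since $\nu_{-u}=-\nu_u$. We claim that it is a measure in $u$.

Let $u=u_1+u_2$ with $u_1\perp u_2$, and let $y$ be the component of $x$ in $E_1(u_1)\cap E_1(u_2)$. Write $Q(u)y=a+b$, where $a,b$ lie in the same subspace, $Q(u)a=a$ and $Q(u)b=-b$. Then $a=\frac12(y+Q(u)y)$, and by \eqref{Qpm},
\[ D(x,u_1)u_2=D(x,u_2)u_1=-\{u_1,y,u_2\}=-\tfrac12(a+b). \]
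Expanding the definition of $\beta$ therefore gives
\begin{equation}\label{cross}
\beta(u,x)-\beta(u_1,x)-\beta(u_2,x)=\nu_u(a)-\tfrac12\bigl(d_{u_1}(a+b)+d_{u_2}(a+b)\bigr).
\end{equation}
The derivation $D'=D(b,u)$ satisfies $D'u_1=D'u_2=b$ and leaves $E_2(u)$ invariant. Hence $e^{tD'}u\sim_2u$, so $\nu(e^{tD'}u)$ is constant and $d_{u_1}(b)+d_{u_2}(b)=0$. The derivation $D''=D(a,u_1-u_2)$ satisfies $D''u_1=a$ and $D''u_2=-a$, so $D''u=0$. Hence $e^{tD''}u_i\le u$ and $\nu(e^{tD''}u_i)=\nu_u(e^{tD''}u_i)$. Differentiating, we get $d_{u_1}(a)=d_{u_2}(a)=\nu_u(a)$. So \eqref{cross} vanishes, as claimed.

By Theorem~\ref{gleason}(i), the odd measure $\beta(\cdot,x)$ extends uniquely to a real linear map on $E$ of norm at most $C\nor\nu\nor x$. Thus $\beta$ extends to a bounded real bilinear map, and its symmetrization is the required $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gleason}(ii)]
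Every tripotent lies below a complete one. So on a regular triple every bounded measure is linear on intervals, by Theorem~\ref{EPV}. Apply Theorem~\ref{quadratic} to the even part of $\mu$.
\end{proof}

\section{Description of quantum logic morphisms}

We first identify the real linear maps that preserve tripotents. For surjective isometries, results of this kind go back to \cite{Dang,FMP}.

\begin{pr}\label{hom}
Let $E$ have no Type $I_1$ summand, and let $T:E\to F$ be a bounded real linear map with $T(U(E))\subset U(F)$. Then $T$ preserves the triple product. It is the sum of a complex linear and a conjugate linear triple homomorphism with orthogonal ranges.
\end{pr}

\begin{proof}
Write $\tilde v=Tv$ for tripotents $v$. Two tripotents are orthogonal exactly when their sum and difference are tripotents. So $T$ preserves their orthogonality, and by density $T\{x,x,x\}=\{Tx,Tx,Tx\}$ for all $x$. Differentiating at $v$, we see that $T$ intertwines $2L(v,v)+Q(v)$ with $2L(\tilde v,\tilde v)+Q(\tilde v)$. Comparing the eigenspaces for $0$, $3$ and $1$, we get
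\begin{equation}\label{eigen}
TE_0(v)\subset F_0(\tilde v),\qquad TH(v)\subset H(\tilde v),\qquad TE_1(v)\subset iH(\tilde v)\oplus F_1(\tilde v).
\end{equation}

Let $e$ be doubled, with $e'$ and $s$ as in the definition. Then $s$ is a symmetry of $E(e+e')$, and by \eqref{Qpm}, $is$ is a symmetry of $E(e-e')$. Hence $Ts\sim_2\tilde e+\tilde e'\sim_2T(is)$. We show that $TE_k(e)\subset F_k(\tilde e)$ for each $k$. The case $k=0$ is in \eqref{eigen}, and three cases remain.

Let $x\in E_2(e)$. Then $2x=(x+Q(s)x)+(x-Q(s)x)\in H(s)+H(is)$. So $Tx\in F_2(\tilde e+\tilde e')\cap F_0(\tilde e')=F_2(\tilde e)$.

Let $x\in E_1(e)\cap E_1(e')$. By \eqref{Qpm} we may assume that $x$ lies in $H(e+e')$ or in $H(e-e')$. By \eqref{eigen}, $P_2(\tilde e)Tx$ lies in both $H(\tilde e)$ and $iH(\tilde e)$, so it is zero. Thus $Tx\in F_1(\tilde e)$. In particular $\tilde s\in F_1(\tilde e)$.

Let $x\in E_1(e)\cap E_0(e')\subset E_1(s)$. Since $Tx\in F_0(\tilde e')$, the element $y=P_2(\tilde e)Tx$ equals $P_2(\tilde s)Tx$. By \eqref{eigen}, $Q(\tilde s)y=-y$, while the Peirce rules give $Q(\tilde s)y\in F_0(\tilde e)$. So $y=0$, and again $Tx\in F_1(\tilde e)$.

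We have shown that $TL(e,e)=L(Te,Te)T$ for doubled $e$. By Lemma~\ref{halving} and density, $TL(x,x)=L(Tx,Tx)T$ for all $x$. So $T$ preserves the expression $S(x,y,z)=\{x,y,z\}+\{y,x,z\}$. It then preserves the triple product, because
\[ 2\{x,y,z\}=S(x,y,z)+S(z,y,x)-S(x,z,y). \]
Finally, put $T_\pm x=\frac12(Tx\mp iT(ix))$, so that $T(\lambda x)=\lambda T_+x+\bar\lambda T_-x$. Compare the coefficients in the identity
\[ \{T(\alpha x),T(\beta y),T(\gamma z)\}=T(\alpha\bar\beta\gamma\{x,y,z\}),\qquad\alpha,\beta,\gamma\in\mathbb C. \]
It follows that $T_\pm$ preserve the triple product and that all mixed products vanish.
\end{proof}

\begin{theo}\label{dye}
Let $E$ and $F$ be JBW$^*$-triples, where $E$ has no Type $I_1$ summand. For a quantum logic morphism $\f:U(E)\to U(F)$ the following conditions are equivalent.
\begin{enumerate}
\item The range of $\f$ is invariant under $v\to-v$.
\item $\f$ is odd.
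\item $\f$ extends to a real linear triple homomorphism $T:E\to F$.
\end{enumerate}
In this case, if $\f$ is injective (surjective), then so is $T$.
\end{theo}

\begin{proof}
The implication (iii)$\Rightarrow$(i) is clear. The implication (ii)$\Rightarrow$(iii) follows from Theorem~\ref{gleason}(i) and Proposition~\ref{hom}.

(i)$\Rightarrow$(ii). By Lemma~\ref{halving} it suffices to show that $\f(-e)=-\f(e)$ for doubled $e$. Choose $v$ with $\f(v)=-\f(e)$, and write $v=f_1+f_2+f_3$ as an orthogonal sum of doubled tripotents. Fix $i$, and put $g=\f(f_i)$ and $P=P_2(g)$. By Lemma~\ref{common}(i) there are $w\ge e$ and $w'\ge f_i$ with $w\sim_2w'$. By Theorem~\ref{gleason}(i),
\[ \f(w)+\f(-w)=\f(w')+\f(-w'). \]
We have $g\le-\f(e)\le-\f(w)$ and $g\le\f(w')$. So $P\f(w)=-g$ and $P\f(w')=g$, whence
\[ P\f(-w)-P\f(-w')=2g. \]
The unit $g$ is an extreme point of the unit ball of $F(g)$, so $P\f(-w)=g$. Now $\f(-w)=\f(-e)+\f(e-w)$, and the last term is orthogonal to $\f(e)$, hence to $g$. Thus $P\f(-e)=g$, which means that $g\le\f(-e)$. Summing over $i$ gives $-\f(e)\le\f(-e)$. The same inequality for the doubled tripotent $-e$ gives $\f(-e)\le-\f(e)$. This proves (ii).

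If $\f$ is surjective, then $T$ is surjective by \eqref{xpm}. If $x\ne0$, then the spectral theorem in $E(r(x))$ provides a nonzero tripotent of the form $\{x,y,x\}$. It is annihilated by $T$ if $Tx=0$. So $T$ is injective if $\f$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (i) implies the other four by Theorems~\ref{gleason} and \ref{dye}. Suppose that (i) fails, so that $E$ has a nonzero summand $L^\infty(\Omega,H)$. Its tripotents are the functions whose values are unit vectors or zero, and orthogonality means disjointness of supports. Fix a unit vector $\xi\in H$. Let $\gamma:H\to H$ exchange $\xi$ with $i\xi$ and $-\xi$ with $-i\xi$, and fix all other vectors. Define $\f(u)=\gamma\circ u$ on this summand, and let $\f$ act as the identity on the complementary one. Then $\f$ is an odd quantum logic automorphism. A real linear extension would fix the constant functions $e^{\pm i\pi/4}\xi$, and hence also $\xi$. This is impossible, so (ii)--(v) all fail.
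\end{proof}

Theorem~\ref{gleason} also assembles the families of Jordan maps in \cite{Ham} into two global maps.

\begin{cor}
Let $E$ be regular and without Type $I_1$ summand. Every quantum logic morphism $\f:U(E)\to U(F)$ has the form $\f(u)=T(u)+B(u,u)$, with $T$ bounded and real linear and $B$ bounded, symmetric and real bilinear. The Jordan homomorphism that extends $\f|_{[0,w]}$ to $H(w)$ is $x\to T(x)+B(x,w)$.
\end{cor}

In particular, for odd $\f$ the local morphism constructed in \cite[Theorem 6.5]{Ham} is the linear map $T$.

\begin{exm}\label{ex}
(i) Let $M$ be a nonzero von Neumann algebra. The map
\[ u\to\frac12\begin{pmatrix}uu^*&u\\u^*&u^*u\end{pmatrix} \]
is an injective quantum logic morphism from $U(M)$ into the projections of $M_2(M)$. Both its linear and its quadratic part are nonzero. So surjectivity cannot be replaced by injectivity in Theorem~\ref{main}(iii).

(ii) Let $\theta$ exchange one pair $p,1-p$ of rank one projections in $M_2(\mathbb C)$ and fix all other projections. Then $u\to\theta(uu^*)$ is a discontinuous even morphism of $U(M_2(\mathbb C))$. So Theorem~\ref{gleason}(ii) fails without regularity.
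\end{exm}

\section{Tripotent posets as invariants}

Order automorphisms of tripotent posets need not preserve orthogonality, even for matrices \cite{JJ}. The next corollary identifies those that do. It extends the theorems of \cite{Mol,FP} to non-atomic triples and removes their continuity assumption.

\begin{cor}
Let $E$ have no Type $I_1$ summand. For an order isomorphism $\f:U(E)\to U(F)$ the following conditions are equivalent.
\begin{enumerate}
\item $\f$ is odd.
\item $u\perp v$ implies $\f(u)\perp\f(v)$.
\item $\f$ extends to a real linear triple isomorphism of $E$ onto $F$.
\end{enumerate}
\end{cor}

\begin{proof}
(i)$\Rightarrow$(ii). Let $u\perp v$ and put $x=\frac12(\f(u+v)-\f(u-v))$. Since $\f(u)\le\f(u\pm v)$, we have $x\in F_0(\f(u))$. Since $\pm\f(v)\le\f(u\pm v)$, we have $x-\f(v)\in F_0(\f(v))$. So $\f(v)=\{x,\f(v),x\}$ belongs to the inner ideal $F_0(\f(u))$.

(ii)$\Rightarrow$(iii). The sum of two orthogonal tripotents is their supremum. So $\f$ is a bijective quantum logic morphism, and Theorem~\ref{dye} applies.

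The implication (iii)$\Rightarrow$(i) is trivial.
\end{proof}

Every JBW$^*$-triple splits as $E=E'\oplus E''$, where $E'$ is of Type $I_1$ (or zero) and $E''$ has no Type $I_1$ summand.

\begin{theo}
Let $E$ and $F$ be arbitrary JBW$^*$-triples. The quantum logic isomorphisms $U(E)\to U(F)$ are exactly the maps
\[ u'+u''\to\psi(u')+T(u''),\qquad u'\in U(E'),\ u''\in U(E''), \]
where $\psi:U(E')\to U(F')$ is a quantum logic isomorphism and $T:E''\to F''$ is a real linear triple isomorphism.
\end{theo}

\begin{proof}
Such maps are clearly isomorphisms. For the converse we claim that a tripotent $u$ lies in $E'$ if and only if every $v\le u$ has a unique complement in each lattice $[0,w]$ containing it.

If $u\in E'$, this holds because $[0,w]=[0,w']\times[0,w'']$ and the first factor is a Boolean algebra. If $u\notin E'$, then by Lemma~\ref{halving} there is a nonzero doubled $e\le u$. Put $p=\frac12(e+e'+s)$. The map $Q(s)$ fixes every subprojection of $p$ and of $e+e'-p$, and it exchanges $e$ and $e'$. Hence $e\wedge p=0$ and $e'\wedge(e+e'-p)=0$. So $p$ and $e'$ are distinct complements of $e$ in $[0,e+e']$, which proves the claim.

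It follows that an isomorphism maps $U(E')$ onto $U(F')$. It then maps $U(E'')$, the set of tripotents orthogonal to all of $U(E')$, onto $U(F'')$. Now apply Theorem~\ref{dye}.
\end{proof}

\begin{cor}
Two JBW$^*$-triples without Type $I_1$ summands have isomorphic tripotent logics if and only if there is a real linear triple isomorphism between them.
\end{cor}

For von Neumann algebras it was shown in \cite{Ham} that the tripotent logic is a complete Jordan invariant. For general triples the Type $I_1$ part has to be excluded. Indeed, any bijection between the unit spheres of the Hilbert spaces $\mathbb C$ and $\mathbb C^2$ gives an isomorphism of their tripotent logics.

\begin{thebibliography}{99}

\bibitem{BW1} L. J. Bunce and J. D. M. Wright, \textit{Quantum measures and states on Jordan algebras.} Comm. Math. Phys. \textbf{98} (1985), 187--202.

\bibitem{BW2} L. J. Bunce and J. D. M. Wright, \textit{Continuity and linear extensions of quantum measures on Jordan operator algebras.} Math. Scand. \textbf{64} (1989), 300--306.

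\bibitem{BW3} L. J. Bunce and J. D. M. Wright, \textit{On Dye's theorem for Jordan operator algebras.} Expo. Math. \textbf{11} (1993), 91--95.

\bibitem{Chu} C.-H. Chu, \textit{Jordan Structures in Geometry and Analysis.} Cambridge University Press, 2012.

\bibitem{Dang} T. Dang, \textit{Real isometries between JB$^*$-triples.} Proc. Amer. Math. Soc. \textbf{114} (1992), 971--980.

\bibitem{Dye} H. A. Dye, \textit{On the geometry of projections in certain operator algebras.} Ann. Math. \textbf{61} (1955), 73--89.

\bibitem{ELLP} G. M. Escolano, L. Li, S. Liu and A. M. Peralta, \textit{Automatic additivity of surjective truncation preservers.} arXiv:2612.09899.

\bibitem{EPV} G. M. Escolano, A. M. Peralta and A. R. Villena, \textit{The Mackey-Gleason-Bunce-Wright problem for vector-valued measures on projections in a JBW$^*$-algebra.} arXiv:2509.03213.

\bibitem{FMP} F. J. Fern\'andez-Polo, J. Mart\'{\i}nez and A. M. Peralta, \textit{Surjective isometries between real JB$^*$-triples.} Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 709--723.

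\bibitem{FPP} F. J. Fern\'andez-Polo and A. M. Peralta, \textit{Low rank compact operators and Tingley's problem.} Adv. Math. \textbf{338} (2018), 1--40.

\bibitem{FP} Y. Friedman and A. M. Peralta, \textit{Representation of symmetry transformations on the sets of tripotents of spin and Cartan factors.} Anal. Math. Phys. \textbf{12} (2022); arXiv:2101.00670.

\bibitem{GS} S. Gudder and D. Strawther, \textit{Orthogonally additive and orthogonally increasing functions on vector spaces.} Pacific J. Math. \textbf{58} (1975), 427--436.

\bibitem{Ham} J. Hamhalter, \textit{Dye's theorem for tripotents in von Neumann algebras and JBW$^*$-triples.} arXiv:2101.08302.

\bibitem{HKP} J. Hamhalter, O. F. K. Kalenda and A. M. Peralta, \textit{Finite tripotents and finite JBW$^*$-triples.} J. Math. Anal. Appl. \textbf{490} (2020), 124217.

\bibitem{HS} H. Hanche-Olsen and E. St{\o}rmer, \textit{Jordan Operator Algebras.} Pitman, 1984.

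\bibitem{Horn1} G. Horn, \textit{Characterization of the predual and ideal structure of a JBW$^*$-triple.} Math. Scand. \textbf{61} (1987), 117--133.

\bibitem{Horn2} G. Horn, \textit{Classification of JBW$^*$-triples of type I.} Math. Z. \textbf{196} (1987), 271--291.

\bibitem{HN} G. Horn and E. Neher, \textit{Classification of continuous JBW$^*$-triples.} Trans. Amer. Math. Soc. \textbf{306} (1988), 553--578.

\bibitem{JJ} F. Jia and G. Ji, \textit{Order automorphisms of partial isometries in $M_n(\mathbb C)$.} arXiv:2609.25559.

\bibitem{Loos} O. Loos, \textit{Bounded Symmetric Domains and Jordan Pairs.} University of California, Irvine, 1977.

\bibitem{Mol} L. Moln\'ar, \textit{On certain automorphisms of sets of partial isometries.} Arch. Math. \textbf{78} (2002), 43--50.

\bibitem{Stacey} P. J. Stacey, \textit{Type $I_2$ JBW-algebras.} Quart. J. Math. Oxford \textbf{33} (1982), 115--127.

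\bibitem{Tak} M. Takesaki, \textit{Theory of Operator Algebras I.} Springer, 1979.

\end{thebibliography}
\end{document}
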